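\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}

\title{Abundance of small degrees in minimal Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_q(H)$ be the smallest degree that occurs in a minimal $q$-Ramsey graph for $H$. The graph $H$ is \emph{$s_q$-abundant} if its minimal $q$-Ramsey graphs can have arbitrarily many vertices of this degree. Boyadzhiyska, Clemens, and Gupta proved that cliques and cycles are $s_q$-abundant. They conjectured the same for all $3$-connected graphs, and asked whether it holds for all trees other than stars. We settle both problems for every $q\ge2$. For $3$-connected graphs and cycles we prove more: there are minimal $q$-Ramsey graphs of every large order in which almost all vertices have degree $s_q(H)$. We also determine exactly which forests are $s_q$-abundant, and we show that a clique with a pendant edge is $s_q$-abundant for any number of colors.
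\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's theorem, for every graph $H$ and every $q\ge2$ there is a graph $G$ such that each $q$-coloring of the edges of $G$ contains a monochromatic copy of $H$. We then call $G$ \emph{$q$-Ramsey} for $H$ and write $G\to_qH$. As this property passes to supergraphs, it is determined by the family $\M_q(H)$ of \emph{minimal} $q$-Ramsey graphs, those in which no proper subgraph has it.

Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL} were the first to study how small a degree in such a graph can be. Writing
\[
s_q(H)=\min\{\delta(G):G\in\M_q(H)\},
\]
they showed that $s_2(K_t)=(t-1)^2$. Fox, Grinshpun, Liebenau, Person, and Szab\'o~\cite{FGLPS16} investigated cliques for more colors. Szab\'o, Zumstein, and Z\"urcher~\cite{SZZ} determined $s_2(H)$ for many bipartite graphs, including forests. For the graph $K_t\cdot K_2$, a clique with a pendant edge, the results of~\cite{FGLPS14,SZZ} give $s_2(K_t\cdot K_2)=t-1$.

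To determine $s_q(H)$, one vertex of small degree is enough. Boyadzhiyska, Clemens, and Gupta~\cite{BCG} asked how many there can be, and made the following definition.

\begin{definition}
A graph $H$ is \emph{$s_q$-abundant} if the number of vertices of degree $s_q(H)$ is unbounded over the graphs in $\M_q(H)$.
\end{definition}

They proved that cycles and cliques on at least three vertices are $s_q$-abundant for all $q\ge2$, that $K_t\cdot K_2$ is $s_2$-abundant, and that stars are never $s_q$-abundant. They also found a sufficient condition for a $3$-connected graph to be $s_q$-abundant, which Boyadzhiyska, Clemens, Das, and Gupta~\cite[Section~4.3]{BCDG} applied in their work on random graphs. It was conjectured in~\cite[Conjecture~4.4]{BCG} that every $3$-connected graph is $s_q$-abundant. Our main result proves this conjecture in a form that also strengthens the theorems on cycles and cliques.

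\begin{theorem}\label{thm:main}
Let $q\ge2$, and let $H$ be a $3$-connected graph or a cycle, with $h$ vertices. For every sufficiently large $n$ there is an $n$-vertex graph in $\M_q(H)$ in which all but $O(n^{1-1/(h+1)})$ vertices have degree $s_q(H)$. In particular, $H$ is $s_q$-abundant.
\end{theorem}

In general the number of exceptional vertices has to be a positive power of $n$; see Proposition~\ref{prop:triangle}.

Next we consider trees. The path with three edges was shown in~\cite{BCG} to be $s_2$-abundant, and Question~4.3 of that paper asks whether every tree other than a star is $s_q$-abundant. The answer is yes, and we obtain a characterization for all forests.

\begin{theorem}\label{thm:forests}
Let $q\ge2$, and let $H$ be a forest without isolated vertices. Then $H$ is $s_q$-abundant if and only if some component of $H$ is not a star.
\end{theorem}

Finally, we remove the restriction to two colors from the third result of~\cite{BCG}.

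\begin{theorem}\label{thm:pendant}
The graph $K_t\cdot K_2$ is $s_q$-abundant for all $t\ge3$ and $q\ge2$.
\end{theorem}

Let us describe the idea behind Theorem~\ref{thm:main}. The pattern gadgets of~\cite{BCG} let us prescribe which colorings may appear on a given graph. To use them, we need a vertex $v$ of degree $s_q(H)$ in a graph such that some colorings of the rest of the graph extend to $v$ and others do not. We call this a \emph{switch}. The main difficulty is to exclude the possibility that the degree $s_q(H)$ is attained only in a complete graph. For cliques, this is done in~\cite{BCG} by comparing explicit bounds on $s_q(K_t)$ and on the Ramsey number. We use no estimate for either quantity. Assuming that only cliques can obstruct the addition of a vertex of degree $s_q(H)$, we grow a colored clique vertex by vertex while keeping a choice of two colors on one of its edges. This choice eventually lets us add one vertex too many.

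\medskip
\noindent\textbf{Organization of the paper.}
In Section~\ref{sec:switches} we construct switches and link them in chains. The three theorems are proved in Section~\ref{sec:applications}. Section~\ref{sec:conclusion} contains two examples that limit possible extensions, and an open problem.

\medskip
\noindent\textbf{Notation.}
A \emph{coloring} is a coloring of the edges with colors from $[q]=\{1,\dots,q\}$, and $c(e)$ denotes the color of $e$ in the coloring under discussion. A coloring is \emph{$H$-free} if it has no monochromatic copy of $H$. When a set $W\subseteq V(F)$ has been specified, $F+v$ denotes the graph obtained from $F$ by adding a new vertex $v$ with neighborhood $W$. A vertex $v$ of a graph $G\to_qH$ is \emph{essential} if $G-v\not\to_qH$. Every minimal $q$-Ramsey subgraph of $G$ contains all essential vertices, and those of degree at most $s_q(H)$ in $G$ have degree exactly $s_q(H)$ in it. Implicit constants may depend on $H$ and $q$.

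\section{Construction of switches}\label{sec:switches}

Throughout this section, $q\ge2$ and $H$ is a graph with $\delta(H)\ge2$.

\begin{definition}
Let $F$ be a graph and $W\subseteq V(F)$. An $H$-free coloring $\varphi$ of $F$ is \emph{blocked} if it has no $H$-free extension to $F+v$. In this case $(F,W,\varphi)$ is a \emph{blocked triple} of \emph{size} $|W|$. If moreover $F+v\not\to_qH$, the triple is a \emph{switch}. We write $p=p_q(H)$ for the smallest size of a blocked triple.
\end{definition}

Deleting a vertex of degree $s_q(H)$ from a graph in $\M_q(H)$ shows that $p\le s_q(H)$. Also $p\ge3$, since a vertex whose edges have distinct colors lies in no monochromatic copy of $H$. The main result of this section needs no connectivity assumption.

\begin{theorem}\label{thm:switch}
There is a switch of size $p$.
\end{theorem}

\subsection{Growing a clique}

We first deal with the case in which all smallest obstructions are cliques.

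\begin{lemma}\label{lem:clique}
Suppose that $F[W]$ is complete in every blocked triple $(F,W,\varphi)$ of size $p$. Then $K_{p+1}\not\to_qH$.
\end{lemma}

\begin{proof}
By assumption, whenever $W$ is a set of at most $p$ vertices in an $H$-free colored graph and $W$ is not a clique, we can add a vertex with neighborhood $W$ and color its edges so that the whole coloring remains $H$-free. We call the new vertex a \emph{response} to $W$. By adding responses one after another and applying the pigeonhole principle, we can add any number of \emph{twin responses}, that is, responses that all send the same color to each given vertex of $W$.

We will repeatedly show that a new coloring is $H$-free by embedding each of its color classes, ignoring isolated vertices, into the corresponding class of an earlier $H$-free coloring. The embedding may depend on the color, and we list only the vertices that it moves.

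A \emph{$k$-fork} $(C;x;y_1,y_2)$ is an $H$-free colored graph on the $k+3$ vertices of $C\cup\{x,y_1,y_2\}$ such that
\begin{itemize}
\item $y_1y_2$ is the only non-edge,
\item $c(y_1u)=c(y_2u)$ for all $u\in C$, and
\item $c(xy_1)\ne c(xy_2)$.
\end{itemize}
A path with two edges of different colors is a $0$-fork. Our first aim is to find a $(p-2)$-fork. If there is none, then for some $k\le p-3$ there is a $k$-fork but no $(k+1)$-fork. Since a $k$-fork has at most $p$ vertices and is not complete, we can add responses to it inside any $H$-free colored graph containing it. These responses are very restricted.

\begin{claim}\label{clm:response}
Let $z,z'$ be twin responses to a $k$-fork $(C;x;y_1,y_2)$ with $c(xy_1)=1$ and $c(xy_2)=2$. Then $c(zy_1)=2$ and $c(zy_2)=1$.
\end{claim}

\begin{proof}
Put $\alpha_i=c(zy_i)$. If $\alpha_1=\alpha_2$, then $(C\cup\{z\};x;y_1,y_2)$ is a $(k+1)$-fork, so $\alpha_1\ne\alpha_2$. Suppose that $\alpha_2\ne1$. In the graph formed by the fork and $z,z'$, delete $y_2$ and recolor $z'y_1$ with $\alpha_2$. Neither $xy_1$ nor $zy_1$ has color $\alpha_2$, so the new class of this color embeds into the old one by $y_1\mapsto y_2$. The other classes only lose edges. Hence $(C\cup\{x\};y_1;z,z')$ is a $(k+1)$-fork, a contradiction. Thus $\alpha_2=1$, and by symmetry $\alpha_1=2$.
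\end{proof}

Fix a $k$-fork $(C;x;y_1,y_2)$, and permute the colors so that $c(xy_i)=i$. The \emph{type} of a vertex outside $C$ is the list of colors of its edges to $C$. We reach a contradiction in three steps.

\smallskip
\emph{Step 1: a large star.}
Let $N=q^k+1$, and add twin responses $z_1,\dots,z_{2N}$ to the fork. By Claim~\ref{clm:response}, they are joined to $y_1$ in color $2$ and to $y_2$ in color $1$. Delete $x$ and $y_2$, and recolor $y_1z_j$ with color $1$ for all odd $j$. The new class of color $1$ embeds into the old one by $y_1\mapsto y_2$, and the other classes only lose edges. We obtain an $H$-free colored graph containing the $k$-forks $(C;y_1;z_{2j-1},z_{2j})$ for $j\in[N]$.

\smallskip
\emph{Step 2: an alternating four-cycle.}
For each $j\in[N]$ in turn, add two twin responses to the $j$th of these forks and keep one of them, $u_j$. The whole coloring is still $H$-free, and Claim~\ref{clm:response} gives
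\[
c(u_jz_{2j-1})=2\quad\text{and}\quad c(u_jz_{2j})=1 .
\]
Two of the $u_j$, say $u_1$ and $u_2$, have the same type. Form a new colored graph $Q$ from the colored clique $C$ by adding vertices $a,a'$ of the type of $u_1$, vertices $b_1,b_2$ of the type of $z_1$, and four edges with
\[
c(ab_1)=c(a'b_2)=1\quad\text{and}\quad c(ab_2)=c(a'b_1)=2 .
\]
Its class of color $1$ embeds by $(a,b_1,a',b_2)\mapsto(u_1,z_2,u_2,z_4)$, and every other class embeds by $(a,b_2,a',b_1)\mapsto(u_1,z_1,u_2,z_3)$. So the coloring of $Q$ is $H$-free.

\smallskip
\emph{Step 3: a larger fork.}
Add to $Q$ twin responses $w,w'$ to the fork $(C;a;b_1,b_2)$. They are joined to $b_1$ in color $2$ and to $b_2$ in color $1$. Exchanging the names of the colors $1,2$ and of the vertices $b_1,b_2$ if necessary, we may assume that $c(wa)=c(w'a)\ne1$. Delete $a'$ and $b_2$, and recolor $w'b_1$ with color $1$. Now the only edges of color $1$ that avoid $C$ are $ab_1$ and $w'b_1$, so this class embeds into the old one by $(a,b_1)\mapsto(a',b_2)$. The other classes only lose edges. Therefore $(C\cup\{a\};b_1;w,w')$ is a $(k+1)$-fork, a contradiction.

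\smallskip
We have shown that there is a $(p-2)$-fork $(C;x;y_1,y_2)$, and we may assume that $c(xy_i)=i$. Add a vertex $y$ of the same type as $y_1$ and $y_2$, adjacent only to $C$. Then, for $i\in\{1,2\}$, delete all edges at $y_i$ whose color is not $i$. The result is $H$-free: color $1$ embeds into the fork by $y\mapsto y_2$, and every other color embeds by $y\mapsto y_1$.

The set $C\cup\{x,y\}$ has $p$ vertices and is not a clique, so we can add a response $u$ to it. Choose $i\in\{1,2\}$ with $i\ne c(uy)$, delete $y_1$ and $y_2$, and add the edge $xy$ in color $i$. The new class of color $i$ embeds into the previous one by $y\mapsto y_i$, and the other classes only lose edges. This is an $H$-free coloring of the complete graph on $C\cup\{x,y,u\}$, which has $p+1$ vertices.
\end{proof}

\subsection{Existence of switches}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
We first show that some blocked triple $(F,W,\varphi)$ of size $p$ satisfies
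\begin{equation}\label{eq:small}
F[W]+v\not\to_qH .
\end{equation}
If $F[W]$ is complete in all such triples, this is Lemma~\ref{lem:clique}. Otherwise, take one in which some $w\in W$ has a non-neighbor in $W\setminus\{w\}$. Starting from $F[W\setminus\{w\}]$ colored by $\varphi$, add first $v$ and then $w$. Each has at most $p-1$ neighbors when it is added, so by the definition of $p$ the coloring extends both times. This proves~\eqref{eq:small}.

Among the blocked triples of size $p$ satisfying~\eqref{eq:small}, choose one that minimizes
\[
\sum_{x\in V(F)\setminus W}\binom{d_F(x)}2 .
\]
Suppose that $F+v\to_qH$. Vertices of degree at most one lie in no copy of $H$, so by~\eqref{eq:small} some $x\in V(F)\setminus W$ has degree at least two. We may assume that at least two colors appear at $x$. Indeed, otherwise we change the color of one edge at $x$. The coloring remains $H$-free because $\delta(H)\ge2$, and it remains blocked because $F+v\to_qH$.

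Now split $x$ into $q$ vertices, the $i$th of which inherits the edges of color $i$ at $x$. Up to isolated vertices, this does not change the isomorphism type of any color class of $F$, or of $F+v$ under any extension of the coloring. Hence the new triple is blocked. It has the same graph $F[W]$ and a smaller sum, a contradiction. So the chosen triple is a switch.
\end{proof}

\subsection{Chains of switches}

To link switches, we use the following theorem, stated here in terms of colorings.

\begin{theorem}[Boyadzhiyska, Clemens, and Gupta {\cite[Theorem~2.4]{BCG}}]\label{thm:pattern}
Let $H$ be $3$-connected or a cycle. Let $\Phi$ be a nonempty set of $H$-free colorings of a graph $G$ that is closed under permutations of the colors. Then $G$ is an induced subgraph of a graph $P$ with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} A coloring of $G$ extends to an $H$-free coloring of $P$ if and only if it lies in $\Phi$.
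\item\label{P2} Suppose that vertices and edges are added to $P$, with no new edge meeting $V(P)\setminus V(G)$. Then every copy of $H$ that meets $V(P)\setminus V(G)$ is contained in $P$.
\end{enumerate}
\end{theorem}

The graph $P$ is called a \emph{pattern gadget}. To \emph{attach} it to a copy of $G$ means to add a copy of $P$ in which the vertices outside $G$ are new. In~\cite{BCG}, all vertices of small degree are controlled by one large gadget. We use a chain of gadgets of constant size instead, which keeps the number of edges linear.

\begin{lemma}\label{lem:chain}
Let $H$ be $3$-connected or a cycle. There is a constant $\Delta$ such that, for every $k\ge1$, there is a graph $L_k\to_qH$ with maximum degree at most $\Delta$, at most $\Delta k$ edges, and $k$ essential vertices $v_1,\dots,v_k$ of degree $p$ whose closed neighborhoods are pairwise disjoint.
\end{lemma}

\begin{proof}
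Let $(F,W,\varphi)$ be a switch of size $p$. Take the vertex-disjoint union of copies $F_1+v_1,\dots,F_k+v_k$ of $F+v$ and of edges $e_0,f_0,\dots,e_k,f_k$. Attach pattern gadgets that allow exactly the $H$-free colorings satisfying the following conditions.
\begin{enumerate}[label=(\roman*)]
\item On $\{e_0,f_0\}$: the two edges have the same color.
\item On $\{e_k,f_k\}$: the two edges have different colors.
\item On $F_j\cup\{e_{j-1},f_{j-1},e_j,f_j\}$, for each $j\in[k]$: if $c(e_{j-1})=c(f_{j-1})$ and $c(e_j)\ne c(f_j)$, then the coloring of $F_j$ is blocked.
\end{enumerate}
Call the resulting graph $L_k$. We use copies of three fixed gadgets, and each vertex lies in at most two of them. This gives the bounds on the degrees and on the number of edges.

Suppose that $L_k$ has an $H$-free coloring. By (i) and (ii), there is a $j$ with $c(e_{j-1})=c(f_{j-1})$ and $c(e_j)\ne c(f_j)$. By (iii) the coloring of $F_j$ is blocked, although it extends to $v_j$. This contradiction shows that $L_k\to_qH$.

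To color $L_k-v_j$, give $(e_i,f_i)$ the colors $(1,1)$ for $i<j$ and $(1,2)$ for $i\ge j$. Use $\varphi$ on $F_j$, and use an $H$-free coloring on each $F_i+v_i$ with $i\ne j$. By~\ref{P1}, this extends to an $H$-free coloring of each gadget. By~\ref{P2}, every copy of $H$ in $L_k$ lies in a gadget or in some $F_i+v_i$. So the coloring is $H$-free, and $v_j$ is essential.
\end{proof}

\section{Applications}\label{sec:applications}

Since $p\le s_q(H)$, Lemma~\ref{lem:chain} already shows that $3$-connected graphs are $s_q$-abundant. To finish the proof of Theorem~\ref{thm:main}, we reduce the number of other vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first observe that identifying two vertices $x,y$ at distance greater than $h$ in a graph of $\M_q(H)$ gives another graph of $\M_q(H)$. No loops or multiple edges arise, and the degrees of the other vertices do not change. Every old copy of $H$ survives, as it cannot contain both $x$ and $y$. A new copy would use an edge at $x$ and an edge at $y$. Since $H$ is $2$-connected, this would give a path of length at most $h$ between $x$ and $y$ in the old graph. Thus the same edge sets form copies of $H$ before and after the identification, which proves the observation.

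Let $\Delta$ be as in Lemma~\ref{lem:chain}, and put
\[
D=\lceil n^{1/(h+1)}\rceil,\qquad m=\lceil2\Delta n/D\rceil+2(2D)^h,\qquad k=n-m .
\]
Then $m=O(n^{1-1/(h+1)})$, and for large $n$ we have $D\ge\Delta$ and $2k\ge n$. Take a minimal $q$-Ramsey subgraph of $L_k$. It contains $v_1,\dots,v_k$, each with degree $s_q(H)$, and so it has at least $2k\ge n$ vertices. Call its other vertices \emph{ordinary}.

As long as possible, identify two ordinary vertices that have degree at most $D$ and are at distance greater than $h$ in the current graph. The graph stays in $\M_q(H)$, and its maximum degree stays at most $2D$. When the process ends, at most $2\Delta n/D$ vertices have degree greater than $D$. The remaining ordinary vertices lie in a ball of radius $h$, so there are at most $2(2D)^h$ of them. The final graph therefore has at most $k+m=n$ vertices. Each step lowers the order by one, so at some point there are exactly $n$ vertices, and at least $n-m$ of them have degree $s_q(H)$.
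\end{proof}

For forests we give a direct construction. Its starting point is the argument of Szab\'o, Zumstein, and Z\"urcher~\cite{SZZ}, who attach vertices of small degree to a very unbalanced complete bipartite graph. We replace the small side of that graph by many blocks, arranged along a graph of large girth.

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Let $h=|V(H)|$. Suppose first that some component is not a star. For each component consider the size of its smaller partition class, and let $a\ge2$ be the largest of these sizes. Then some component $T_0$ is contained in no graph $K_{a-1,N}$, and in particular in no star. On the other hand, every component has a bipartition $(A,B)$ with $|A|\le a$. Since $\sum_{b\in B}(d(b)-1)=|A|-1$, at most $a-1$ vertices of $B$ are not leaves.

Fix $k\ge1$. As there are graphs of arbitrarily large girth and average degree, we can choose a graph $\Gamma$ of girth greater than $2k$ with
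\[
|E(\Gamma)|\ge2qh(a-1)(|V(\Gamma)|+q-2).
\]
Take disjoint sets $X_u$ for $u\in V(\Gamma)$ and $Z_3,\dots,Z_q$, each of size $a-1$, and let $X$ be their union. For every edge $e=uw$ of $\Gamma$, add a vertex $y_e$ adjacent to all of $X_u\cup X_w\cup Z_3\cup\dots\cup Z_q$ and to $qh$ new \emph{pendant} vertices. Call this graph $G$, and let $\widetilde G$ consist of $qh$ disjoint copies of $G$.

\begin{claim}
We have $\widetilde G\to_qH$.
\end{claim}

\begin{proof}
By the pigeonhole principle, it suffices to show that in every coloring of $G$ there is one color that contains a copy of each component of $H$. Every $y_e$ has $q(a-1)$ neighbors in $X$. So for some color $i$ one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $y_e$ has at least $a$ edges of color $i$ to $X$;
\item $y_e$ has $a-1$ edges of color $i$ to $X$ and at least $h$ pendant edges of color $i$.
\end{enumerate}
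Indeed, if (a) fails for all colors, then each color appears exactly $a-1$ times between $y_e$ and $X$. Choose a set $Y$ of at least $h|X|$ vertices $y_e$ with the same color $i$ and the same alternative, and from now on consider only edges of color $i$. While some $x\in X$ has between $1$ and $h-1$ neighbors in $Y$, remove these neighbors from $Y$. Fewer than $h|X|$ vertices are removed. In the end $Y$ is nonempty, and every $x\in X$ with a neighbor in $Y$ has at least $h$ of them.

A component with bipartition $(A,B)$ as above can now be embedded greedily, starting from a vertex mapped to $Y$. In case (a), map $A$ into $X$ and $B$ into $Y$; this needs at most $a$ vertices of $X$ in total. In case (b), map $A$ into $Y$, the leaves in $B$ to pendant vertices, and the other vertices of $B$ into $X$; this needs at most $a-1$ vertices of $X$. In both cases an unused neighbor is available at every step.
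\end{proof}

\begin{claim}
No subgraph of $\widetilde G$ with at most $k$ pendant vertices is $q$-Ramsey for $H$.
\end{claim}

\begin{proof}
We color each copy of $G$, with all but at most $k$ pendant vertices deleted, so that there is no monochromatic $T_0$. Let $U$ be the set of endpoints of those edges $e$ of $\Gamma$ for which $y_e$ still has a pendant neighbor. Then $|U|\le2k$, so $\Gamma[U]$ is a forest. Root its components and orient their edges away from the roots. Orient the edges between $U$ and $V(\Gamma)\setminus U$ away from $U$, and all other edges arbitrarily. Every vertex of $U$ now has in-degree at most one.

For an edge $e$ directed from $u$ to $w$, use color $1$ on the edges from $y_e$ to $X_w$ and to pendant vertices, color $2$ on those to $X_u$, and color $i$ on those to $Z_i$. If $y_e$ has a pendant neighbor, then $e$ is the only edge entering $w$, so the component of $y_e$ in color $1$ is a star. Every other monochromatic component is contained in some $K_{a-1,N}$. Hence none contains $T_0$.
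\end{proof}

By the two claims, a minimal $q$-Ramsey subgraph of $\widetilde G$ contains more than $k$ pendant vertices. Graphs in $\M_q(H)$ have no isolated vertices, so $s_q(H)=1$ and $H$ is $s_q$-abundant.

\smallskip
Now suppose that every component of $H$ is a star. A disjoint union of sufficiently many large stars is $q$-Ramsey for $H$, so again $s_q(H)=1$. Let $G\in\M_q(H)$. We first show that its maximum degree is at most $qh$. If $d(x)>qh$, take an edge $e$ at $x$ and an $H$-free coloring of $G-e$, and give $e$ a color that already appears at least $h$ times at $x$. This creates a monochromatic copy of $H$ containing $e$. Its component containing $e$ can be replaced by a star of the same size and color, centered at $x$, that avoids $e$ and the other components. This is a contradiction.

Suppose that $G$ has sufficiently many leaves in terms of $q$ and $h$. As the degrees are bounded, we can find leaves $v_0,\dots,v_{qh}$ whose neighbors $w_0,\dots,w_{qh}$ have equal degrees and pairwise disjoint closed neighborhoods. Take an $H$-free coloring of $G-v_0$. Each $w_j$ with $j\ge1$ has larger degree than $w_0$ in some color, and for $h$ of them this is the same color $i$. Giving $v_0w_0$ color $i$ creates a copy of $H$ in this color. Its component $S$ containing $v_0w_0$ is a star centered at $w_0$. The rest of the copy has fewer than $h$ vertices, so it avoids the closed neighborhood of one of our $h$ vertices $w_j$. Replacing $S$ by a star centered at $w_j$ gives a monochromatic $H$ in $G-v_0$, a contradiction. Hence $H$ is not $s_q$-abundant.
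\end{proof}

The last proof uses pattern gadgets only for $K_t$, and so avoids the need for such gadgets for $K_t\cdot K_2$. Claim~\ref{clm:disjoint} adapts the recoloring idea behind the lower bound on $s_2(K_t\cdot K_2)$ in~\cite{SZZ}, and the graph in Claim~\ref{clm:forbid} is modeled on a gadget of Fox et al.~\cite{FGLPS14}.

\begin{proof}[Proof of Theorem~\ref{thm:pendant}]
The case $q=2$ is~\cite[Theorem~1.5]{BCG}, so let $q\ge3$ and $H=K_t\cdot K_2$. In this proof a \emph{clique} means a copy of $K_t$. A coloring is $H$-free precisely when every monochromatic clique is a component of its color class. We begin with three claims.

\begin{claim}\label{clm:disjoint}
Every graph that is not $q$-Ramsey for $H$ has an $H$-free coloring in which the monochromatic cliques are pairwise vertex-disjoint.
\end{claim}

\begin{proof}
Take an $H$-free coloring with the fewest monochromatic cliques. Cliques of the same color are disjoint, and cliques of different colors share at most one vertex. Suppose that two of them meet, say a red and a blue one. The bipartite intersection graph of the red and blue cliques then contains a cycle $Q_1\dots Q_m$, or a path $Q_1\dots Q_m$ with $m\ge2$ whose ends have degree one. For $j<m$, let $x_j$ be the common vertex of $Q_j$ and $Q_{j+1}$. For a cycle, let $x_0=x_m$ be the common vertex of $Q_m$ and $Q_1$. For a path, choose $x_0$ in $Q_1-x_1$ and $x_m$ in $Q_m-x_{m-1}$.

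Exchange red and blue along the alternating path or cycle $x_0x_1\dots x_m$. This destroys every $Q_j$. The new red edges form a matching. Each has an end in a formerly red $Q_j$, and therefore joins two different components of the old red graph. So no new red edge lies in a red triangle. Moreover, no new red edge meets a surviving red clique. The same holds for blue. The new coloring is thus $H$-free and has fewer monochromatic cliques, a contradiction.
\end{proof}

\begin{claim}\label{clm:protect}
There is a graph $R\not\to_qK_t$ with a vertex $r$ at which all $q$ colors appear in every $H$-free coloring of $R$.
\end{claim}

\begin{proof}
Let $P$ be a pattern gadget for $K_t$ that forces the edges of a star $K_{1,q}$ with center $r$ to have distinct colors. Form $R$ by replacing each vertex of $P$ other than $r$ by a large independent set, and each edge by a complete bipartite graph. A $K_t$-free coloring of $P$ lifts to one of $R$. Given an $H$-free coloring of $R$, repeated use of the bipartite Ramsey theorem lets us shrink the independent sets to size two so that each of the complete bipartite graphs is monochromatic. This defines a coloring of $P$. It is $K_t$-free, since a monochromatic clique with a duplicated vertex contains $H$. Hence all colors appear at $r$.
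\end{proof}

To \emph{protect} a vertex $x$ of a graph $G$ means to add a new copy of $R$ and identify $r$ with $x$. In an $H$-free coloring of the result, $x$ lies in no monochromatic clique of $G$.

\begin{claim}\label{clm:forbid}
For each $j\in[q]$ there is a graph $U$ with a coloring $\gamma_j$ such that the graph $U^+$, obtained by joining both ends of a new edge $xy$ to all of $U$, has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No $K_t$-free extension of $\gamma_j$ to $U^+$ has $c(xy)=j$.
\item If all edges between $\{x,y\}$ and $U$ get color $j$ and $c(xy)\ne j$, the resulting extension of $\gamma_j$ is $K_t$-free.
\item There is a $K_t$-free coloring of $U^+$ with $c(xy)=j$.
\end{enumerate}
\end{claim}

\begin{proof}
By a theorem of Erd\H{o}s and Hajnal~\cite{EH}, there is a $(q-1)(t-1)$-uniform hypergraph of girth at least four and chromatic number greater than $2q$. In each hyperedge place $q-1$ disjoint copies of $K_{t-1}$, one in each color other than $j$. By the girth condition, the resulting graph $U_0$ contains no $K_t$. Let $U$ consist of $t-2$ copies of $U_0$, with all edges between different copies added in color $j$. This also defines $\gamma_j$.

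In a $K_t$-free extension, each copy of $U_0$ has a vertex joined to both $x$ and $y$ in color $j$. Otherwise we could label each of its vertices $u$ with a pair $(z,i)$, where $z\in\{x,y\}$ and $c(zu)=i\ne j$, and a hyperedge with constant label would give a monochromatic clique. These $t-2$ vertices together with $x$ and $y$ prove (i). In (ii), the class of color $j$ is $(t-1)$-partite, and the other colors appear only inside copies of $U_0$ and on $xy$. For (iii), use color $j$ on all edges at $y$, a second color inside the copies of $U_0$, and a third color on the remaining edges, which form a $(t-1)$-partite graph.
\end{proof}

A \emph{marked graph} is a $K_t$-free colored graph $F$ on a vertex set $W$, together with a map $\mu\colon W\to[q]\cup\{0\}$ such that, for each $w\in W$, no edge at $w$ has color $\mu(w)$. It is an \emph{obstruction} if its coloring has no $K_t$-free extension to $F+v$ with $c(vw)\ne\mu(w)$ for all $w\in W$.

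There is an obstruction on $s_q(H)$ vertices. To see this, take a vertex $v$ of this degree in some $G\in\M_q(H)$, color $G-v$ as in Claim~\ref{clm:disjoint}, and put $W=N_G(v)$. Let $\mu(w)$ be the color of the monochromatic clique containing $w$, or $0$ if there is none. Obtain $F$ from $G[W]$ by deleting all edges that lie in monochromatic cliques of $G-v$. An extension as above would create no new monochromatic clique in $G$ and would attach no edge of the same color to an old one. This is impossible, since $G\to_qH$.

Fix an obstruction $(F,W,\mu)$ with $|W|$ minimum, and fix $k\ge1$. It suffices to construct a $q$-Ramsey graph for $H$ with $k$ essential vertices of degree at most $|W|$.

Suppose first that $\mu$ is identically zero. Then $p_q(K_t)\le|W|$. Take the graph $L_k$ of Lemma~\ref{lem:chain} for $K_t$, and protect all its vertices other than $v_1,\dots,v_k$. Every clique of $L_k$ contains a protected vertex, so the result is $q$-Ramsey for $H$. After deleting any $v_j$, it has a $K_t$-free coloring, and we are done.

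Suppose now that $\mu(w_0)\ne0$ for some $w_0\in W$. We extend $F$ to a graph $B$ with a coloring $\beta$. At each $w\in W$ with $\mu(w)\ne0$, attach a clique $Q_w$ of color $\mu(w)$, using $t-1$ new vertices. At each $w\in W$, attach a pendant edge in every color other than $\mu(w)$. Set $\mu=0$ on all new vertices. Then, for each edge $xy$ of $B$ and each color $j\notin\{\beta(xy),\mu(x),\mu(y)\}$, add a new copy $U_{xy,j}$ of the graph from Claim~\ref{clm:forbid} and join it to $x$ and $y$. Call the result $B^+$. Every clique of $B^+$ lies in $B$ or in some $U^+_{xy,j}$. We consider two colorings of $B^+$.
\begin{itemize}
\item The \emph{on-coloring} uses $\beta$ on $B$ and the coloring from (ii) on each $U^+_{xy,j}$. Its only monochromatic cliques are the $Q_w$, and they are components of their color classes.
\item For the \emph{off-coloring}, fix an edge $ab$ of $Q_{w_0}-w_0$ and a color $j_0\ne\mu(w_0)$. Start from the on-coloring and recolor $U^+_{ab,j_0}$ as in (iii). This destroys $Q_{w_0}$ and creates no monochromatic clique, as (ii) still applies to the other graphs attached to $ab$.
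\end{itemize}
The off-coloring extends to an $H$-free coloring of $B^++v$. Indeed, $F-w_0$ is not an obstruction, which provides colors for the edges from $v$ to $W\setminus\{w_0\}$. The edge $vw_0$ can take color $\mu(w_0)$, because $Q_{w_0}$ is no longer monochromatic and no edge of $F$ at $w_0$ has this color.

Take disjoint copies $B_\ell^++v_\ell$ of $B^++v$ for $\ell\in[k]$, and let $c_\ell$ be the coloring that is on in $B_\ell^+$ and off in all other copies. To the disjoint union of all the graphs $U_{xy,j}$ in all copies, attach a pattern gadget $P$ for $K_t$ that allows exactly the restrictions of $c_1,\dots,c_k$, up to permutations of the colors. Finally, protect every vertex of $P$, and call the resulting graph $\widetilde G$.

Suppose that $\widetilde G$ has an $H$-free coloring. Because of the protected vertices, it is $K_t$-free on $P$ and on each $U^+_{xy,j}$. After permuting the colors, it therefore agrees with some $c_\ell$ on all the $U_{xy,j}$. Consider the $\ell$th copy. By (i), each edge $xy$ of $B$ has a color in $\{\beta(xy),\mu(x),\mu(y)\}$. In particular, each $Q_w$ has color $\mu(w)$, and so no other edge at $w$ has this color. Hence $B$ is colored by $\beta$, and $c(v_\ell w)\ne\mu(w)$ for all $w\in W$. Since $F$ is an obstruction, $v_\ell$ lies in a monochromatic clique. One of the pendant edges of $B$ extends it to a monochromatic $H$, a contradiction. So $\widetilde G\to_qH$.

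To color $\widetilde G-v_\ell$, extend $c_\ell$ to the vertices $v_i$ with $i\ne\ell$ as described above, and then to $K_t$-free colorings of $P$ and of the copies of $R$. By~\ref{P2}, the last step creates no monochromatic clique, and the edges it colors do not meet any $Q_w$. The coloring is thus $H$-free, and every $v_\ell$ is essential.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have not tried to optimize the exponent in Theorem~\ref{thm:main}. The error term cannot, however, be replaced by $n^{o(1)}$, already for the triangle, where $s_2(K_3)=4$.

\begin{prop}\label{prop:triangle}
Every $n$-vertex graph in $\M_2(K_3)$ has $\Omega(n^{1/4})$ vertices of degree greater than four.
\end{prop}

\begin{proof}
Let $G\in\M_2(K_3)$ have $m$ such vertices, and let $N(v)=\{w,x,y,z\}$. If $xy$ were not an edge, any $K_3$-free coloring of $G-v$ would extend to $G$: give $vw$ and $vz$ a color not used on $wz$, and give $vx$ and $vy$ the other color. So the closed neighborhood of every vertex of degree four is a $K_5$. Two distinct cliques of this kind cannot have the same set of vertices of degree greater than four, since the coloring of one could be copied to the other, contradicting minimality. Hence $n=O(m^4)$.
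\end{proof}

Our results might suggest that star forests are the only graphs without isolated vertices that fail to be abundant. This is false, as the disjoint union $K_3+K_2$ shows.

\begin{prop}
The graph $H=K_3+K_2$ is not $s_2$-abundant.
\end{prop}

\begin{proof}
Coloring a $K_4$ red and all other edges blue shows that $K_6\not\to_2H$. Every $H$-free coloring of $K_6$ has a monochromatic triangle, and the other three vertices must form a triangle of the other color. Hence $K_6+K_2\to_2H$, the ends of the isolated edge are essential, and $s_2(H)=1$.

Let $G\in\M_2(H)$ have a leaf $v$. An $H$-free coloring of $G-v$ does not extend to $G$, so it has a triangle of each color, and every edge of $G-v$ meets one of these two triangles. Moreover, no two pendant edges of $G$ meet, as one could always be given the color of the other. So $G$ has at most seven pendant edges.
\end{proof}

We know of no connected exception other than the stars, but we have not been able to settle the general case.

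\begin{question}
Is every connected graph with at least one edge, other than a star, $s_q$-abundant for all $q\ge2$?
\end{question}

By Theorem~\ref{thm:switch}, switches exist whenever $\delta(H)\ge2$. For such connected graphs, the proof of Lemma~\ref{lem:chain} therefore gives abundance as soon as the conclusion of Theorem~\ref{thm:pattern} holds.

\end{document}
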